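# Unitary Path Integral over Timelike Paths for the Weyl Particle Propagator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evolution of a Weyl particle in external gauge and gravitational fields, in any even dimension, is represented as a limit of finite sums over timelike polygons. Each sum is exactly unitary and gauge covariant, with one Weyl spinor per lattice site. If the number of steps available at a site is kept bounded, the speed of the paths can be held below any $v>1$, and the error is of first order in the time step. In $3+1$ dimensions the threshold $1$ is optimal, whereas earlier lattice sums have speed $3$ or $\sqrt3$. The Feynman propagator is expressed through the same sums.

PACS 03.65.Pm; 03.65.Db; 11.15.Ha; 04.62.+v

## I. Introduction

This letter concerns the sum over paths for a massless particle of spin one-half and fixed chirality. In flat $3+1$ dimensions, with the speed of light equal to one, its wave function obeys

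$$i\partial_t\psi=-i\,\boldsymbol\sigma\cdot\nabla\psi .\tag{1}$$

A Grassmann path integral for the free Feynman propagator of (1) was proposed in [1], along the lines of the Dirac representations [2] and the pseudoclassical model [3]. Worldline formulas for fermions in external fields have since been developed extensively [4]. These integrals are formal in real time, and their paths are not confined to the light cone.

In $1+1$ dimensions Feynman's checkerboard uses only causal paths and defines a measure [5]. No such measure exists in $3+1$ dimensions [6]. W. Ichinose [7] proved the convergence of time-sliced oscillatory integrals in flat space with an electromagnetic field, using paths of unbounded speed.

Finite sums are also known. The spinor chains of Jacobson and of Foster and Jacobson [8] move at speed $3$ and are not unitary. The sum of Bialynicki-Birula [9], whose convergence is proved in [10], is unitary and has speed $\sqrt3$. It treats the coordinate axes one after another, as does the curved-space walk of Arrighi and Facchini [11]. We know of no unitary lattice sum for (1) with speed below $\sqrt3$.

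We lower this speed to any $v>1$ and prove convergence in smooth non-abelian and gravitational backgrounds of arbitrary strength. A further limit then makes every path timelike. The problem is of interest for two reasons. It gives a precise path representation of the propagator of [1] and of its extension to external fields. It also decides whether unitarity forces a spinning particle to take superluminal paths.

Several tools are borrowed. Cells with causal faces appear in [8]. Tent-pitching and Trefftz methods [12] combine such cells with local approximate solutions. We also use a finite Kuratowski embedding [13] and the Halmos dilation [14]. The new step is to cut spacetime by many time functions at once and to turn current conservation in each piece into a finite unitary matrix.

## II. Path integral representation

A globally hyperbolic metric can be written as $\beta^2dt^2-g_t$ on $\mathbb R\times\Sigma$ [15]. The Weyl equation is conformally invariant, so we put $\beta=1$. Let $\Sigma$ be a connected spin manifold of odd dimension $d$, let $\rho_t$ be the distance of $g_t$, and let $0\le t\le T$.

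We assume that either $\Sigma$ is closed or the spacetime is Minkowski space. The first case covers any compact region of a general background: enclose its projection in a compact domain, double the domain, and extend the fields.

The gauge field is any smooth unitary connection on a Hermitian bundle $E$. The Weyl spinors form a bundle $S$ of rank $r=2^{(d-1)/2}$, and the field equation is $\sigma^\mu\nabla_\mu\psi=0$. For every spinor field the current $J^\mu(\psi)=\psi^\dagger\sigma^\mu\psi$ satisfies

$$|\mathbf J|\le J^0=|\psi|^2,\qquad \nabla_\mu J^\mu=2\,\mathrm{Re}\,\psi^\dagger\sigma^\mu\nabla_\mu\psi .\tag{2}$$

We use two standard facts [16]. First, identify fibres by parallel transport along the $t$-lines and absorb the change of the volume element. The equation then becomes $i\partial_t\psi=H(t)\psi$ in a fixed $L^2$ space, where $H(t)=-i\boldsymbol\sigma\cdot\nabla$ is the twisted Dirac operator of $(\Sigma,g_t)$. Second, smooth compactly supported data have a unique smooth solution, which propagates causally. The evolution $U(t,s)$ is therefore unitary.

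A propagator is a solution of

$$\big(i\partial_t-H(t)\big)\,\mathcal S(t,s)=-\delta(t-s).\tag{3}$$

The retarded one is $i\theta(t-s)U(t,s)$. We represent $U$ first and impose Feynman conditions in Section III.

A *lattice* is a partition of $\Sigma$ into small cells $q_b$ with marked sites $b$. A lattice state is a square-summable family $\Psi(b)\in S_b\otimes E_b$. At the time $t_n=n\epsilon$ it defines a field $I_n\Psi$, obtained on $q_b$ by transporting $|q_b|^{-1/2}\Psi(b)$ along the geodesics of the slice from $b$. The map $I_n$ is an isometry into $L^2$.

Fix $1<v'<v$. We construct the step from $t_n$ to $t_{n+1}$.

**Time functions.** There is an integer $N$ with the following property. For small $\epsilon$ and every $n$, there are functions $u_1,\dots,u_N$ on $\Sigma$ such that

$$\rho_t(x,y)/v'\le\max_j\big(u_j(y)-u_j(x)\big)\le\rho_t(x,y),\qquad t_n\le t\le t_{n+1}.\tag{4}$$

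In Minkowski space take $u_j=\mathbf n_j\cdot x$, with rational vectors $|\mathbf n_j|\le1$ whose convex hull contains the ball of radius $1/v'$.

For closed $\Sigma$ this is essentially [13], and we include a proof. Fix $t$, put $\lambda^3=1/v'$, and let $z_1,z_2,\dots$ be dense in $\Sigma$. We claim that, for some $N$ and all $x,y$,

$$\max_{j\le N}\big(\rho_t(z_j,y)-\rho_t(z_j,x)\big)\ge\lambda\rho_t(x,y).$$

Otherwise there are violating pairs $x_N\neq y_N$, and a subsequence converges to a pair $x,y$. If $x\ne y$, any $z_j$ close enough to $x$ gives a contradiction. If $x=y$, we may assume that the directions from $x_N$ to $y_N$ converge to a unit vector $V$. Take $z_j$ close to $\exp_x(-sV)$, with $s>0$ small. Then $\rho_t(z_j,\cdot)$ is smooth near $x$ and its derivative along $V$ exceeds $\lambda$, again a contradiction.

The functions $u_j=\lambda\rho_t(z_j,\cdot)$ now satisfy (4) at all times $t'$ for which $\lambda\rho_t\le\rho_{t'}\le\rho_t/\lambda$. Finitely many open intervals of such times cover $[0,T]$. For small $\epsilon$, each $[t_n,t_{n+1}]$ lies in one of them. Repeating functions if necessary gives a common $N$, and (4) is proved.

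Put $h=\epsilon/L$, where $L$ is fixed below. Constants $C$ and symbols $O(\cdot)$ are uniform in $h$, $n$ and position. Constants $c$ are also independent of $L$.

On the slab $[t_n,t_{n+1}]\times\Sigma$ define

$$\tau_j=\frac{t-t_n-u_j(x)}h,\qquad B_m=\{\,|\tau_j-m_j|\le1\ \text{for all }j\,\},\qquad m\in\mathbb Z^N .$$

Let $(t,x)\in B_m$ and $(t',x')\in B_{m'}$, with $m'_j\ge m_j$ for all $j$. Then $u_j(x')-u_j(x)\le t'-t+2h$, so (4) gives

$$\rho_{t_n}(x,x')\le v'(t'-t+2h).\tag{5}$$

Taking $m'=m$, with the points in both orders, shows that $B_m$ has extent at most $ch$ in space and in time.

**Conservation on a graph.** Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\phi(s)=\vartheta(s+1)-\vartheta(s)$ and

$$\chi_m=\prod_j\phi(\tau_j-m_j),\qquad \omega_{m,j}=\vartheta'(\tau_j-m_j)\prod_{i\ne j}\phi(\tau_i-m_i)\;d\tau_j .$$

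The $\chi_m$ form a Lipschitz partition of unity, with $\chi_m$ supported in $B_m$. If $\hat\jmath$ denotes the $j$-th unit vector of $\mathbb Z^N$, then $\omega_{m,j}$ is supported in $B_m\cap B_{m+\hat\jmath}$. Almost everywhere,

$$d\chi_m=\sum_j(\omega_{m-\hat\jmath,j}-\omega_{m,j}),\qquad 0\le\omega_{m,j}(J(\psi))\le C|\psi|^2/h .\tag{6}$$

The inequalities follow from (2) and $|du_j|\le1$.

Divide $\Sigma$ into *blocks* $Q_a$ with centres $a$. For closed $\Sigma$ use the Voronoi cells of a maximal $h$-separated set for $g_0$. In Minkowski space use cubes of side $h$.

Form a directed graph with an entry node $a^-$ and an exit node $a^+$ for each block, and an inner node $m$ for each nonempty $B_m$. Its edges $e$ carry the following seminorms.

| Edge | Present | $\Vert\psi\Vert_e^2$ |
|---|---|---|
| external, into $a^-$ | always | $\int_{\{t_n\}\times Q_a}\psi^\dagger\psi$ |
| $a^-\to m$ | if $B_m$ meets $\{t_n\}\times Q_a$ | $\int_{\{t_n\}\times Q_a}\chi_m\psi^\dagger\psi$ |
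| $m\to m+\hat\jmath$ | if $B_m$ meets $B_{m+\hat\jmath}$ | $\int_{\rm slab}\omega_{m,j}(J(\psi))$ |
| $m\to a^+$ | if $B_m$ meets $\{t_{n+1}\}\times Q_a$ | $\int_{\{t_{n+1}\}\times Q_a}\chi_m\psi^\dagger\psi$ |
| external, out of $a^+$ | always | $\int_{\{t_{n+1}\}\times Q_a}\psi^\dagger\psi$ |

In each case

$$\|\psi\|_e\le Ch^{d/2}\sup|\psi|,\tag{7}$$

with the supremum over the support of the weight. The divergence theorem for $\chi_mJ$, together with (2) and (6), gives at an inner node

$$\sum_{e\ \rm out}\|\psi\|_e^2-\sum_{e\ \rm in}\|\psi\|_e^2=2\,\mathrm{Re}\int_{\rm slab}\chi_m\,\psi^\dagger\sigma^\mu\nabla_\mu\psi .\tag{8}$$

At entry and exit nodes the left side vanishes, because $\sum_m\chi_m=1$.

Give each node $\nu$ a *home* $a_\nu$. For $a^\pm$ it is $a$. For $m$ it is the centre of a block met by the projection of $B_m$. The home $a_e$ of an edge is that of one of its nodes. Adjacent nodes have homes within $ch$ of each other. Only boundedly many nodes have homes in a ball of radius $O(h)$, since each $\tau_j$ varies by $O(1)$ over the part of the slab above such a ball.

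Along a directed chain of nodes the label $m$ increases, so there are no cycles. By (5), the homes of any two nodes of a chain are at distance at most

$$v'\epsilon+ch .\tag{9}$$

Chains therefore have bounded length. Define the *rank* of a node as the length of the longest chain ending there. Ranks are bounded, and nodes of equal rank share no edge.

**Unitary matrices at the nodes.** For the moment omit the gauge field. Put $p_\nu=(t_n,a_\nu)$, except that $p_{a^+}=(t_{n+1},a)$. On the slice through $p_\nu$, consider the spinor fields $f$ that are affine in normal coordinates and a radially parallel frame at $p_\nu$. They form a space $\mathcal T_\nu$ of dimension $k=r(d+1)$. Let $|f|$ be the Euclidean norm of the value and gradient at $p_\nu$.

The Weyl equation determines all time derivatives of $f$ by differentiation. Extend $f$ off the slice by its Taylor polynomial of degree three in time. Then $\sigma^\mu\nabla_\mu f=O(h^3)|f|$ in the slab near $p_\nu$.

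The *register* $R_e$ of an edge is the span of the spaces $\mathcal T_\nu$ of its nodes, with norm $\|\cdot\|_e$, modulo null vectors. Its dimension is at most $2k$. Let $\iota_-$ and $\iota_+$ be the natural maps from $\mathcal T_\nu$ to the direct sums of the incoming and of the outgoing registers of $\nu$. Write their polar decompositions as $\iota_\pm=Y_\pm M_\pm$, with $M_\pm=(\iota_\pm^\dagger\iota_\pm)^{1/2}$.

Since $B_m$ has volume $O(h^{d+1})$, equation (8) gives $\|M_+^2-M_-^2\|\le Ch^{d+4}$. Operator monotonicity of the square root then gives

$$\eta:=\|M_+-M_-\|\le Ch^{d/2+2}.$$

With the contraction $X=Y_+Y_-^\dagger$, define the unitary matrix [14]

$$G_\nu=\begin{pmatrix}(1-X^\dagger X)^{1/2}&-X^\dagger\\ X&(1-XX^\dagger)^{1/2}\end{pmatrix}\tag{10}$$

on the incoming and outgoing registers together. We have $X\iota_-=Y_+M_-$, so $\|X\iota_--\iota_+\|\le\eta$. Also $(1-Y_+^\dagger Y_+)M_+=0$, whence

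$$\|(1-X^\dagger X)^{1/2}\iota_-f\|=\|(1-Y_+^\dagger Y_+)M_-f\|\le\eta|f| .$$

It follows that

$$\|G_\nu(\iota_-f,0)-(0,\iota_+f)\|\le Ch^{d/2+2}|f| .\tag{11}$$

No lower bound on $M_\pm$ was used, so the shapes of the $B_m$ are irrelevant.

Now restore the gauge field. Replace $R_e$ by $R_e\otimes E_{a_e}$, and let $\mathcal U(a,y)$ be the Wilson line along the short geodesic from $y$ to $a$ at time $t_n$. The gate at $\nu$ transports the colour index of each of its registers to $a_\nu$ by $\mathcal U(a_\nu,a_e)$, applies $G_\nu\otimes1$, and transports back. Let $\widetilde W_n$ be the product of all gates in order of increasing rank. It is unitary.

**One spinor per site.** The external registers at $a$ are the spaces $V_{n,a}$ and $V_{n+1,a}$ of affine spinors on $Q_a$ at the two times. The registers with home $a$ have bounded total dimension. Pad their sum with idle states, on which $\widetilde W_n$ is the identity, to a space $\mathcal R_{n,a}$ of dimension $r\kappa$. Here $\kappa$ is a $d$-th power independent of $h,n,a$.

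Divide each block into $\kappa$ cells of positive volume, taking equal cubes in Minkowski space. This is our lattice. Transport from the sites to the centre identifies the lattice states on $Q_a$ with $S_a\otimes\mathbb C^\kappa\otimes E_a$.

For each $n,a$ choose an isometry $F_{n,a}:V_{n,a}\to S_a\otimes\mathbb C^\kappa$ that sends a constant spinor $\xi$ to $\xi\otimes(|q_b|^{1/2})_b$. This is possible because both have norm $|Q_a|^{1/2}|\xi|$. Choose unitaries $Z^\pm:\mathcal R_{n,a}\to S_a\otimes\mathbb C^\kappa$ such that $Z^-$ extends $F_{n,a}$ on the external entry register and $Z^+$ extends $F_{n+1,a}$ on the external exit register. Our time step is

$$W_n=Z^+\,\widetilde W_n\,(Z^-)^\dagger .$$

Expanding the product of gates gives

$$W_n(b',b)=\sum_\gamma w_n(\gamma)\otimes\mathcal U(\gamma).\tag{12}$$

The sum runs over boundedly many curves $\gamma$ of length $O(\epsilon)$ from $(t_n,b)$ to $(t_{n+1},b')$, and $\mathcal U(\gamma)$ is the Wilson line. The spin factors $w_n(\gamma)$ do not depend on the gauge field, and no differential equation for $\psi$ has to be solved to find them.

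A register is acted on only at the tail of its edge and, later, at the head. Hence the gates met in any term of the expansion form a directed chain. By (9), $W_n(b',b)$ vanishes unless $\rho_{t_n}(b,b')\le v'\epsilon+ch$. Since $c$ is independent of $L$, we can now fix $L\ge c/(v-v')$, and this distance is at most $v\epsilon$.

In Minkowski space the extended affine fields solve the free equation exactly. Then $X$ is the partial isometry $\iota_-f\mapsto\iota_+f$, which is unaffected by a change of scale. As the $\mathbf n_j$ are rational, translations by a fixed number of blocks shift all $\tau_j$ by integers. All choices can thus be made periodic and, in lattice units, independent of $n$ and $\epsilon$. We call this a *fixed periodic rule*.

We arrive at the path sum $K_\epsilon(t_n,t_l)=I_n\,\mathcal K\,I_l^\dagger$, where

$$\mathcal K(b_n,b_l)=\sum_{b_{l+1},\dots,b_{n-1}}W_{n-1}(b_n,b_{n-1})\cdots W_l(b_{l+1},b_l).\tag{13}$$

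Its paths are the polygons with vertices $(t_i,b_i)$.

**Theorem 1.** *For every $v>1$ and all small $\epsilon$, the sum (13) has the following properties.*

*(a) Each $W_n$ is unitary and has the gauge covariant form (12).*

*(b) Every step has length at most $v\epsilon$. The number of steps available at a site is bounded independently of $\epsilon$ and of the gauge field.*

*(c) In Minkowski space the lattice is cubic and the spin factors form a fixed periodic rule.*

*(d) For every smooth solution $\psi$ with compactly supported data there is a constant $C_\psi$ such that*

$$\|K_\epsilon(t_n,t_l)\psi(t_l)-\psi(t_n)\|\le C_\psi\,\epsilon,\qquad 0\le t_l\le t_n\le T.\tag{14}$$

Parts (a)–(c) have just been established. We turn to (d).

## III. Continuum limit

Constants may now depend on $\psi$ and on the gauge field near its support. Put $\psi^a(t,y)=\mathcal U(a,y)\psi(t,y)$. In this gauge the potential vanishes at $(t_n,a)$, so $\psi^a$ satisfies the uncharged Weyl equation at that point.

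For a node $\nu$, choose $f\in\mathcal T_\nu\otimes E_{a_\nu}$ with the same value and spatial gradient as $\psi^{a_\nu}$ at $p_\nu$. At an inner node the equation makes the time derivatives agree as well. At entry and exit nodes only the slice through $p_\nu$ is involved. In all cases $|f|\le C$, and $\psi^{a_\nu}=f+O(h^2)$ on the supports of the edges of $\nu$.

A loop of length $O(h)$ has holonomy $1+O(h^2)$. For each edge $e$ of $\nu$ we therefore have

$$\mathcal U(a_\nu,a_e)\,\psi^{a_e}=f+O(h^2).\tag{15}$$

On external exit edges we define $\psi^a$ with the Wilson lines at time $t_{n+1}$. This changes it by $O(h^2)$, so (15) still holds.

Let $\psi_e$ be the orthogonal projection of $\psi^{a_e}$ onto $R_e\otimes E_{a_e}$. The projection commutes with colour transport, and $R_e$ contains the image of $\mathcal T_\nu$. So (7) and (15) give

$$\|\mathcal U(a_\nu,a_e)\psi_e-f\|_e\le Ch^{d/2+2}.\tag{16}$$

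Define a register state $\Phi_i$ as follows. It holds $\psi_e$ if the tail of $e$ is absent or has rank less than $i$, and the head is absent or has rank at least $i$. It holds zero in all other registers.

A gate of rank $i$ finds in $\Phi_i$ the vectors $\psi_e$ on its incoming edges and zero on its outgoing edges. By (11) and (16), it produces the corresponding components of $\Phi_{i+1}$ with error $O(h^{d/2+2})$. The error vanishes away from the support of $\psi$, so only $O(h^{-d})$ nodes contribute. Errors at nodes of equal rank are orthogonal, because their registers are disjoint. The gates of rank $i$ thus map $\Phi_i$ to $\Phi_{i+1}$ with total error $O(h^2)$.

Let $\Psi_n$ be the lattice state obtained by applying the maps $F_{n,a}$ to the vectors $\psi_e$ on the external entry edges. The external exit edges give $\Psi_{n+1}$ in the same way. As the number of ranks is bounded,

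$$\|W_n\Psi_n-\Psi_{n+1}\|\le Ch^2 .$$

By unitarity these errors at most add. After at most $T/\epsilon$ steps,

$$\|W_{n-1}\cdots W_l\Psi_l-\Psi_n\|\le Ch .$$

On $Q_a$ the field $\psi^a$ differs from a constant spinor by $O(h)$. The choice of $F_{n,a}$ on constants therefore gives $\|I_n\Psi_n-\psi(t_n)\|\le Ch$, and hence also $\|\Psi_l-I_l^\dagger\psi(t_l)\|\le Ch$. These three bounds prove (14). ∎

For general $s\le t$, define $K_\epsilon(t,s)$ by rounding the times down to the grid. These operators are contractions, smooth data are dense, and the set $\{U(0,s)\varphi:0\le s\le T\}$ is compact for each $\varphi\in L^2$. Hence $K_\epsilon(t,s)\to U(t,s)$ strongly, uniformly in $s\le t$.

For $t<s$ put $K_\epsilon(t,s)=K_\epsilon(s,t)^\dagger$, which is the sum over the reversed paths. It also converges strongly, since contractions that converge weakly to a unitary converge strongly.

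**Timelike paths.** Replacing $g_t$ by $g_t/(1-\delta)^2$ replaces $H$ by $(1-\delta)H$. Call the resulting evolution $U_\delta$. For a smooth solution $\psi$ of the original equation with compactly supported data, Duhamel's formula gives

$$\|U_\delta(t,s)\psi(s)-\psi(t)\|\le\delta\int_0^T\|H(t')\psi(t')\|\,dt' .$$

Thus $U_\delta\to U$ strongly as $\delta\to0$.

Apply Theorem 1 to the rescaled metric with $v=1+\delta$. In the original metric the steps have length at most $(1-\delta^2)\epsilon$, so they are timelike for small $\epsilon$.

Take $\delta_i\to0$ and a dense sequence $\varphi_1,\varphi_2,\dots$ in $L^2$. Choose $\epsilon_i\to0$ so that the steps are timelike and the sum differs from $U_{\delta_i}$ by at most $\delta_i$ on $\varphi_1,\dots,\varphi_i$, uniformly in $s\le t$. Call this sum $K_i$. We have proved the following.

**Theorem 2.** *For all $s,t\in[0,T]$,*

$$U(t,s)=\operatorname*{s-lim}_{i\to\infty}K_i(t,s),\tag{17}$$

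*where each $K_i$ is a sum (13) over timelike polygons only, with exactly unitary and gauge covariant steps.*

**Feynman conditions.** Suppose first that the background is static and $H$ has no zero eigenvalue. The Feynman solution of (3) is

$$S^c(t,s)=\tfrac i2\big[\operatorname{sgn}(t-s)+\operatorname{sgn}H\big]U(t,s).$$

The functions $\frac i\pi\int_{1/R<|\xi|<R}e^{-i\mathcal E\xi}\,d\xi/\xi$ of the energy $\mathcal E$ are uniformly bounded and tend to $\operatorname{sgn}\mathcal E$. The spectral theorem, dominated convergence and (17) give, in the strong topology,

$$S^c(t,s)=\lim_{R\to\infty}\lim_{j\to\infty}\Big[\frac i2\operatorname{sgn}(t-s)K_j(t,s)-\frac1{2\pi}\int_{1/R<|\xi|<R}K_j(t+\xi,s)\frac{d\xi}\xi\Big].\tag{18}$$

For each $R$, Theorem 2 is used on an interval containing all the times involved. The free case $d=3$ of (18) is the propagator considered in [1].

In a time-dependent background, let $P_{\rm in}$ and $P_{\rm out}$ be the orthogonal projectors that define positive frequency at times $0$ and $T$. The Feynman conditions are

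$$P_{\rm in}S^c(0,s)=0,\qquad (1-P_{\rm out})S^c(T,s)=0 .$$

Put $P_-=1-P_{\rm in}$ and $P_+=U(0,T)P_{\rm out}U(T,0)$. For fixed $s$, every solution of (3) has the form $iU(t,0)[\theta(t-s)-\Pi]U(0,s)$. The conditions say that $\Pi$ maps into the range of $P_-$ and $1-\Pi$ into the range of $P_+$. So $S^c$ exists uniquely exactly when these ranges are complementary, and $\Pi$ is then the associated bounded projection.

Assume this. For $\varphi=P_-\varphi$ we have $\varphi=\Pi(1-P_+)\varphi$, so $\|(1-P_+)\varphi\|\ge\|\varphi\|/\|\Pi\|$. Hence $\|P_-P_+\|<1$, and we may use the classical series [17]

$$\Pi=\sum_{l\ge0}(P_-P_+)^lP_-(1-P_+).$$

Indeed, the right side vanishes on the range of $P_+$ and telescopes to the identity on the range of $P_-$. Therefore

$$S^c(t,s)=i\theta(t-s)U(t,s)-i\sum_{l\ge0}U(t,0)(P_-P_+)^lP_-(1-P_+)U(0,s).\tag{19}$$

The series converges in norm. By (17), each term is a strong limit of sums over timelike polygons that run forward and backward in time and are joined by the prescribed projectors at $0$ and $T$. No weak-field assumption is needed.

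## IV. Lower bounds on the speed

Consider the free equation (1). The following version of the Courant argument [18], also invoked in [8], shows that Theorem 1 fails for $v=1$.

The step velocities of a fixed periodic rule form a finite set, with convex hull $\mathcal C$. Any limit of its kernels at time $t>0$ is supported in $t\,\mathcal C$. If all speeds are at most one, $\mathcal C$ meets the unit sphere in finitely many points. But the exact kernel

$$(\partial_t-\boldsymbol\sigma\cdot\nabla)\frac{\delta(t-|x|)}{4\pi t}$$

has the whole sphere $|x|=t$ as its support. Together with Theorem 1 this gives:

*A convergent unitary fixed periodic rule for (1) with speed at most $v$ exists if and only if $v>1$.*

The splitting method of [9, 10] cannot approach this threshold, even with arbitrary directions and step lengths. Let the momentum-space step $W(p)$ be any finite product of constant $2\times2$ unitaries and spin-dependent shifts $\exp[-i(\mathbf n_j\cdot\boldsymbol\sigma)(z_j\cdot p)]$, with $|\mathbf n_j|=1$. Suppose that $W(p)=1-i\epsilon\,\boldsymbol\sigma\cdot p+O(p^2)$.

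Move the constant matrices to the left. This rotates the $\mathbf n_j$, and the constants multiply to $W(0)=1$. Merge neighbouring factors with parallel or antiparallel $\mathbf n_j$ and discard factors with $z_j=0$, repeating until neither is possible. The first-order term gives $\sum_j\mathbf n_jz_j^{\mathsf T}=\epsilon\,1$, and its trace gives $\sum_j|z_j|\ge3\epsilon$.

The mean of $|z\cdot u|$ over unit vectors $u$ is $|z|/2$. So some unit $u$, orthogonal to no $z_j$, satisfies $\sum_j|z_j\cdot u|\ge3\epsilon/2$. The displacement $\sum_j\operatorname{sgn}(z_j\cdot u)\,z_j$ arises from only one choice of signs. Its amplitude is a product of rank-one projectors in which no two neighbours are orthogonal, so it is nonzero. Thus:

*Every such product has a step of speed at least $3/2$.*

This also applies to powers of $W$, so grouping several steps into one does not help.

## V. Conclusions

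The retarded and Feynman propagators of a Weyl particle have been represented through limits of unitary, gauge covariant sums over timelike polygons, in external gauge and gravitational fields and in any even dimension. For a fixed rule in $3+1$ dimensions the speed has been lowered from $\sqrt3$ to any $v>1$, which is the best possible range.

The limit is one of operators and does not define a path measure, in agreement with [6]. Lorentz covariance holds only in that limit. The speed bound concerns the polygons in (13); the curves in (12), which carry the colour index within one step, need not be causal. The number of steps available at a site grows as $v\to1$, and we have not optimized it. We make no claim about modes at the lattice scale, and hence none about fermion doubling. Finally, our flat rule is periodic. Whether a two-component unitary rule invariant under every lattice translation can have speed arbitrarily close to one is left open.
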